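\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cJ{\mathcal{J}}
\def\cK{\mathcal{K}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cW{\mathcal{W}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\GL}{GL}

\title[A short proof on aCM and Ulrich sheaves]{A short proof of a theorem on aCM and Ulrich sheaves on degeneracy loci}
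\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Benedetti and Tanturri that the exterior powers of the normal bundle of a standard determinantal locus extend, after a twist, to arithmetically Cohen--Macaulay sheaves, and to Ulrich sheaves in the linear case. We write down the resolution of these sheaves directly, as the quotient of a Koszul-type complex by the multiples of one quadratic element. Its exactness reduces to the Lefschetz isomorphism in an exterior algebra.
\end{abstract}

\maketitle

\section{Introduction}

Among the arithmetically Cohen--Macaulay (aCM) sheaves on a projective scheme, Ulrich sheaves are those with a linear resolution on the ambient space. They have been much studied since \cite{ESW}, where they are used to compute Chow forms. They are in general hard to construct, so it is of interest to know when they can be obtained from a sheaf that comes with the embedding, such as the normal sheaf. Degeneracy loci provide a large family of examples.
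\medskip

Let $s\colon E\to F$ be a morphism between vector bundles of ranks $n,m\geq1$ on a Noetherian scheme $X$ over $\CC$. Up to replacing $s$ by $s^\vee$, we assume $n\leq m$. We put
\[
r:=n-1,\qquad c:=m-r,\qquad \cK:=\coker(s^\vee),\qquad \cC:=\coker(s).
\]
The degeneracy locus $D=D_r(s)$ is the subscheme defined by the ideal $\cJ$ of maximal minors of $s$, and its expected codimension is $c$. Throughout the paper we fix $0\leq j\leq c$ and set
\[
i:=c-j,\qquad \cW_j:=\Sym^i\cK\otimes\wedge^j\cC .
\]

Kleppe and Mir\'o-Roig \cite{KMR} considered standard determinantal loci, for which $X$ is a projective space and $E,F$ are sums of line bundles. Under a depth assumption, they proved that a twist of the normal sheaf is aCM, and Ulrich if $s$ is linear, and they conjectured the same for its exterior powers. Benedetti and Tanturri \cite{BT} established the conjecture at the level of sheaves, in the following form.

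\begin{thmA}
Assume that $X=\PP^N$ and that $D$ has pure codimension $c$. Then $\cW_j$ is an $\cO_D$-module, and on the smooth locus of $D$ it is the twist of $\wedge^j\cN_{D/X}$ by the line bundle $\cK^{\otimes(c-2j)}$. Moreover:
\begin{itemize}
\item[$i)$] if $E$ and $F$ are direct sums of line bundles, then $\cW_j$ is aCM;
\item[$ii)$] if $E=\cO(-1)^n$ and $F=\cO^m$, then $\cW_j(-i)$ is Ulrich and $\mu$-semistable.
\end{itemize}
\end{thmA}

It is deduced from the second main result of \cite{BT}, which holds on any Cohen--Macaulay scheme.

\begin{thmB}
Assume that $X$ is Cohen--Macaulay and that $D$ has pure codimension $c$. Then there is a locally free resolution
\[
0\to\cB_c\to\cdots\to\cB_1\to\cB_0\to\cW_j\to0,
\]
with differentials linear in the entries of $s$, such that
\begin{align}
\cB_u&\cong\bigoplus_{\substack{a+b=u\\ 0\leq a\leq i,\ 0\leq b\leq j}}\Sym^{i-a}E^\vee\otimes\Sym^bE\otimes P^{a,j-b}F \label{eq_terms}\\
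&\cong(\det E)^{-i}\otimes\bigoplus_{\substack{\lambda\in\cI_j\\ |\lambda|=u+ri-j}}\ \bigoplus_\mu\ \tilde c^{\,\mu}_{j\lambda}\,S^{\mu^t}E\otimes S^{\tilde\lambda}F^\vee. \label{eq_schur}
\end{align}
\end{thmB}

Here $P^{p,q}F$ is the traceless part of $\wedge^pF^\vee\otimes\wedge^qF$, see Section~\ref{sec_lefschetz}. The terms are given in \cite{BT} in the form \eqref{eq_schur}. Its notation is recalled in Section~\ref{sec_schur}, and the factor $(\det E)^{-i}$ is discussed in Remark~\ref{rem_det}.
\medskip

To our knowledge, the proof in \cite{BT} is the only one available for all $j$. It applies Weyman's Geometric Method to a desingularisation of the generic determinantal variety, and computes the resulting complex by the Cauchy formula and Bott's theorem. It then identifies the resolved module by an equivariant study of the first differential, and passes to $X$ by the Generic Perfection Theorem.

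Our aim is to give a proof which needs none of these steps. We tensor the $i$-th symmetric power of the two-term complex $s^\vee$ with the $j$-th exterior power of the two-term complex $s$. By construction, the result has length $c$ and its homology in degree zero is $\cW_j$. Outside $D$ it has a single homology sheaf, $\wedge^i\cC^\vee\otimes\wedge^j\cC$. There $\cC$ is a bundle of rank $i+j-1$, so multiplication by the identity tensor is an isomorphism
\[
\wedge^{i-1}\cC^\vee\otimes\wedge^{j-1}\cC\longrightarrow\wedge^i\cC^\vee\otimes\wedge^j\cC .
\]
This tensor is represented by a cycle $\omega$ defined on all of $X$. Dividing by $\omega$ gives a complex of length $c$ which is exact outside $D$, and such a complex is a resolution for depth reasons. The argument takes place on $X$ and gives all the differentials explicitly. Schur functors serve only to rewrite \eqref{eq_terms} as \eqref{eq_schur}, which is not needed for Theorem~A.

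The tools are classical. Resolutions by symmetric and exterior powers of complexes are studied in \cite{Le,We}. The use of trace maps to cut down a tensor product of complexes built from $s$ and $s^\vee$ goes back to Gulliksen and Neg\aa rd \cite{GN}, and was developed for determinantal ideals in \cite{JPW,PW}; see also \cite{Sam}. The depth argument is the Acyclicity Lemma of Peskine and Szpiro \cite{PS}. For $j=1$, a resolution was obtained in \cite{KMR} from a generalised mapping cone on three complexes of Eagon--Northcott type, and for $(c,j)=(2,1)$ our complex is a known one (Section~\ref{sec_j1}). What we add is the observation that, thanks to the Lefschetz isomorphism, one trace map suffices for all $c$ and $j$.
\medskip

The paper is organised as follows. Section~\ref{sec_prelim} contains the definitions and two standard lemmas, with their proofs. In Section~\ref{sec_res} we construct the resolution and prove Theorem~B. In Section~\ref{sec_appl} we relate $\cW_j$ to the normal bundle and deduce Theorem~A. No result of \cite{BT} or \cite{KMR} is used.

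\section{Some preliminaries}
\label{sec_prelim}

In this section we fix the terminology of Theorem~A and prove the two lemmas on which Theorem~B rests. Symmetric and exterior powers with negative exponent are zero.

\subsection{ACM and Ulrich sheaves}

Let $Y\subset\PP^N$ be a subscheme of pure dimension $e$ and let $\cG$ be a coherent $\cO_Y$-module with support $Y$. We call $\cG$ \emph{aCM} if $\depth\cG_x=\dim\cO_{Y,x}$ for all $x\in Y$ and $H^p(\cG(t))=0$ for all $t$ and $0<p<e$. We call it \emph{Ulrich} if it has a resolution
\[
0\to\cO_{\PP^N}(e-N)^{\beta_{N-e}}\to\cdots\to\cO_{\PP^N}(-1)^{\beta_1}\to\cO_{\PP^N}^{\beta_0}\to\cG\to0 .
\]
This is one of several equivalent definitions. We will need one other.

\begin{theorem}[{\cite[Proposition 2.1]{ESW}}]
\label{thm_ESW}
Let $e>0$ and let $\pi\colon Y\to\PP^e$ be a finite linear projection. Then $\cG$ is Ulrich if and only if $\pi_*\cG$ is a trivial bundle.
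\end{theorem}

For $e>0$, the \emph{slope} of a sheaf with Hilbert polynomial $\alpha_et^e+\alpha_{e-1}t^{e-1}+\cdots$, $\alpha_e\neq0$, is $\alpha_{e-1}/\alpha_e$. On a smooth variety this is an increasing affine function of the ratio of degree to rank. The sheaf $\cG$ is \emph{$\mu$-semistable} if every non-zero subsheaf has dimension $e$ and slope at most that of $\cG$. For $e=0$ there is no condition.

\subsection{A tool from commutative algebra}

We use the following case of the Acyclicity Lemma \cite{PS}.

\begin{lemma}
\label{lem_acyclic}
Let $\cG_\bullet\colon 0\to\cG_c\to\cdots\to\cG_0\to0$ be a complex of vector bundles on $X$. If it is exact outside a closed subset $Z$, and $\depth\cO_{X,x}\geq c$ for all $x\in Z$, then $H_u(\cG_\bullet)=0$ for $u>0$.
\end{lemma}

\begin{proof}
Otherwise, take the largest $u>0$ with $H_u(\cG_\bullet)\neq0$ and a generic point $x$ of the support of this sheaf. Then $x\in Z$. The module $M:=\coker(\cG_{u+1}\to\cG_u)_x$ contains the non-zero module of finite length $H_u(\cG_\bullet)_x$, so it has depth zero. But $M$ has projective dimension at most $c-u$, so $\depth M\geq u>0$ by the Auslander--Buchsbaum formula.
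\end{proof}

\subsection{Some multilinear algebra}
\label{sec_lefschetz}

Let $V$ be a vector bundle of rank $g\geq 0$, with local frame $\theta_1,\dots,\theta_g$ and dual frame $\eta_1,\dots,\eta_g$. In the exterior algebra $\wedge(V^\vee\oplus V)$ we consider
\[
\Lambda^{p,q}V:=\wedge^pV^\vee\otimes\wedge^qV,\qquad \omega_V:=\sum_l\eta_l\theta_l .
\]
The element $\omega_V$ corresponds to the identity of $V$, so it does not depend on the frame. The next lemma is part of the linear hard Lefschetz theorem, and the proof is the usual one (compare \cite[\S1.2]{Huy}).

\begin{lemma}
\label{lem_lefschetz}
Let $p,q\geq0$ with $p+q\leq g+1$. Multiplication by $\omega_V$ is injective on $\Lambda^{p-1,q-1}V$, and there is a decomposition into vector bundles
\[
\Lambda^{p,q}V=\omega_V\cdot\Lambda^{p-1,q-1}V\ \oplus\ P^{p,q}V .
\]
If $p+q=g+1$, then $P^{p,q}V=0$.
\end{lemma}

\begin{proof}
It suffices to prove this $\GL(V)$-equivariantly for the vector space $V=\CC^g$. Let $L$ be multiplication by $\omega_V$, and let $L^*$ be its adjoint for the Hermitian product in which the monomials are orthonormal.

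The space $\wedge(V^\vee\oplus V)$ is the tensor product of the $g$ spaces with bases $1,\eta_l,\theta_l,\eta_l\theta_l$. Multiplication $L_l$ by the even element $\eta_l\theta_l$ acts on the $l$-th factor only, and $L_l^*L_l-L_lL_l^*$ multiplies the four basis vectors by $1,0,0,-1$. Summing over $l$, we get $L^*L-LL^*=g-k$ in degree $k$. Hence $\|Lv\|^2\geq(g-k)\|v\|^2$ for $v$ of degree $k$, and $L$ is injective in degree $k=p+q-2<g$.

By complete reducibility, the image of $\Lambda^{p-1,q-1}V$ has a $\GL(V)$-stable complement $P^{p,q}V$. It is zero if $p+q=g+1$, because then $\binom g{p-1}\binom g{q-1}=\binom gq\binom gp$.
\end{proof}

\section{Some resolutions on degeneracy loci}
\label{sec_res}

This section is devoted to Theorem~B. We define the complex $\cB_\bullet$, prove that it resolves $\cW_j$, and then express its terms through Schur functors.

\subsection{Construction of the complex}

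Choose local frames $y_1,\dots,y_n$ of $E$ and $\theta_1,\dots,\theta_m$ of $F$, with dual frames $x_1,\dots,x_n$ and $\eta_1,\dots,\eta_m$, and write $s(y_k)=\sum_ls_{lk}\theta_l$. Consider the sheaf of algebras
\[
\cA:=\Sym(E^\vee\oplus E)\otimes\wedge(F^\vee\oplus F).
\]
Locally it is the free supercommutative $\cO_X$-algebra on the even variables $x_k,y_k$ and the odd variables $\eta_l,\theta_l$. All signs refer to this parity. Let $d$ be the $\cO_X$-linear odd derivation which is $s$ on $E$, is $s^\vee$ on $F^\vee$, and vanishes on $E^\vee$ and $F$:
\[
d=\sum_{l,k}s_{lk}\Big(x_k\frac{\partial}{\partial\eta_l}+\theta_l\frac{\partial}{\partial y_k}\Big).
\]
Its square is a derivation which kills the generators, so $d^2=0$. We give homological degree $1$ to $E$ and $F^\vee$, and homological degree $0$ to $E^\vee$ and $F$. Then $\cA$ is the direct sum of the complexes $\cA^{p,q}_\bullet$ with terms
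\begin{equation}
\label{eq_A}
\cA^{p,q}_u:=\bigoplus_{a+b=u}\Sym^{p-a}E^\vee\otimes\Sym^bE\otimes\Lambda^{a,q-b}F .
\end{equation}
Only $0\leq a\leq p$ and $0\leq b\leq q$ contribute, so $\cA^{p,q}_\bullet$ lies in degrees $0,\dots,p+q$.

The identities of $F$ and $E$ give an even global section
\[
\omega:=\omega_F-\sum_kx_ky_k
\]
of $\cA^{1,1}_1$. It is a cycle, since $d$ sends both $\omega_F$ and $\sum_kx_ky_k$ to $\sum_{l,k}s_{lk}x_k\theta_l$. Thus multiplication by $\omega$ commutes with $d$, and we can define
\[
\cB_\bullet:=\coker\big(\omega\colon\cA^{i-1,j-1}_{\bullet-1}\longrightarrow\cA^{i,j}_\bullet\big).
\]
This complex lies in degrees $0,\dots,c$. As $\omega$ does not involve $s$, its differential is linear in the entries of $s$.

\subsection{The complex is a resolution}

We determine in turn the terms of $\cB_\bullet$, its homology in degree zero, and its homology outside $D$. These three lemmas hold for any $s$.

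\begin{lemma}
\label{lem_terms}
The map $\omega\colon\cA^{i-1,j-1}_{u-1}\to\cA^{i,j}_u$ is injective, and $\cB_u$ is isomorphic to the vector bundle \eqref{eq_terms}.
\end{lemma}

\begin{proof}
The factors $\Lambda^{a,j-b}F$ of $\cA^{i,j}_u$ satisfy $a+j-b\leq c\leq m$. By Lemma~\ref{lem_lefschetz}, the right-hand side of \eqref{eq_terms} is therefore a subbundle $\cP_u$ of $\cA^{i,j}_u$, and
\[
\cA^{i-1,j-1}_{u-1}\oplus\cP_u\longrightarrow\cA^{i,j}_u,\qquad(v,w)\longmapsto\omega_Fv+w
\]
is an isomorphism. Multiplication by $\omega_F$ raises the index $a$ of \eqref{eq_A} by one, while multiplication by $\sum_kx_ky_k$ preserves it. So replacing $\omega_F$ by $\omega$ adds a strictly triangular term to this map, which remains an isomorphism.
\end{proof}

\begin{lemma}
\label{lem_H0}
We have $H_0(\cB_\bullet)=\cW_j$.
\end{lemma}

\begin{proof}
The part of $\cA$ of homological degree zero is $\Sym E^\vee\otimes\wedge F$. The boundaries in it form the ideal generated by $s^\vee(F^\vee)$ and $s(E)$. Hence $H_0(\cA)=\Sym\cK\otimes\wedge\cC$, and $H_0(\cA^{i,j}_\bullet)=\cW_j$. The subcomplex by which we divide is zero in degree zero, so it does not affect $H_0$.
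\end{proof}

\begin{lemma}
\label{lem_exact}
The complex $\cB_\bullet$ is exact on $X\smallsetminus D$.
\end{lemma}

\begin{proof}
Near a point outside $D$ we can choose the frames so that $s(y_k)=\theta_k$ for all $k\leq n$. Then $d\eta_k=x_k$ and $dy_k=\theta_k$ for $k\leq n$, and $d$ kills the other variables. Let $h$ be the odd derivation with $hx_k=\eta_k$ and $h\theta_k=y_k$ for $k\leq n$, which kills the other variables.

Call \emph{weight} the total degree in the $4n$ variables $x_k,y_k,\eta_k,\theta_k$ with $k\leq n$. Both $d$ and $h$ preserve the weight. The even derivation $dh+hd$ is multiplication by the weight, as one checks on the variables. Hence the part of $\cA$ of positive weight is exact, and setting these $4n$ variables to zero is a quasi-isomorphism of algebras
\[
(\cA,d)\longrightarrow\big(\wedge(V^\vee\oplus V),0\big),\qquad V:=\langle\theta_{n+1},\dots,\theta_m\rangle .
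\]
It sends $\cA^{p,q}_\bullet$ to $\Lambda^{p,q}V$ and $\omega$ to $\omega_V$. So the first map of the exact sequence
\[
0\longrightarrow\cA^{i-1,j-1}_{\bullet-1}\xrightarrow{\ \omega\ }\cA^{i,j}_\bullet\longrightarrow\cB_\bullet\longrightarrow0
\]
induces on total homology the map $\omega_V\colon\Lambda^{i-1,j-1}V\to\Lambda^{i,j}V$. Since $i+j=c=\rank V+1$, this is an isomorphism by Lemma~\ref{lem_lefschetz}. The long exact sequence in homology shows that $\cB_\bullet$ is exact.
\end{proof}

\begin{theorem}
\label{thm_res}
If $\depth\cO_{X,x}\geq c$ for all $x\in D$, then $\cB_\bullet$ is a locally free resolution of $\cW_j$ with terms \eqref{eq_terms}. This applies in particular if $X$ is Cohen--Macaulay and $D$ has pure codimension $c$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem_terms} and~\ref{lem_exact} we can apply Lemma~\ref{lem_acyclic} with $Z=D$. So $\cB_\bullet$ resolves $H_0(\cB_\bullet)$, which is $\cW_j$ by Lemma~\ref{lem_H0}.
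\end{proof}

\subsection{The terms as Schur functors}
\label{sec_schur}

To complete Theorem~B it remains to rewrite \eqref{eq_terms} as \eqref{eq_schur}. We denote by $S^\lambda$ the Schur functor of a non-increasing sequence of integers $\lambda$, by $|\lambda|$ the sum of its entries, and by $\mu^t$ the transpose of a partition $\mu$. We write $\lambda\to_k\mu$ if $\mu$ is non-increasing and is obtained by adding $1$ to $k$ distinct entries of $\lambda$. Pieri's rules \cite[\S6.1]{FH} read
\[
S^\lambda V\otimes\wedge^kV\cong\bigoplus_{\lambda\to_k\mu}S^\mu V,\qquad
S^{\nu^t}V\otimes\Sym^kV\cong\bigoplus_{(\nu,0^k)\to_k\mu}S^{\mu^t}V,
\]
where $\lambda$ has $\rank V$ entries and $\nu$ is a partition. A partition with more than $\rank V$ non-zero parts gives zero.

The notation of \cite{BT} is the following, except that we number entries from left to right. The set $\cI_j$ consists of the sequences $\lambda_1\geq\dots\geq\lambda_c$ whose first $i$ entries lie in $\{n,r\}$ and whose last $j$ entries lie in $\{0,-1\}$. For $\lambda\in\cI_j$ one puts
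\[
\tilde\lambda:=(\lambda_1-r,\dots,\lambda_i-r,0^r,\lambda_{i+1},\dots,\lambda_c).
\]
The multiplicity $\tilde c^{\,\mu}_{j\lambda}$ is $1$ if $\lambda\to_j\mu$ and $\mu$ has no negative entry, and is $0$ otherwise.

\begin{proposition}
The bundles \eqref{eq_terms} and \eqref{eq_schur} are isomorphic.
\end{proposition}

\begin{proof}
The elements of $\cI_j$ are the sequences
\[
\lambda=(\nu,0^b,(-1)^{j-b}),\qquad\nu=(n^a,r^{i-a}),\qquad0\leq a\leq i,\quad0\leq b\leq j,
\]
and $|\lambda|=u+ri-j$ means $a+b=u$. We fix $a$ and $b$, put $q:=j-b$, and compare the corresponding summands.

Since $\wedge^qF=S^{(0^{m-q},(-1)^q)}F^\vee$ and $a+q\leq m$, the first rule gives the following decomposition, already at the level of $\GL_m$-representations:
\[
\Lambda^{a,q}F\cong\bigoplus_{k=0}^{\min(a,q)}S^{(1^{a-k},\,0^{m-a-q+2k},\,(-1)^{q-k})}F^\vee .
\]
By the same formula, the summands with $k\geq1$ add up to $\Lambda^{a-1,q-1}F$. So $P^{a,q}F$ is the summand with $k=0$, which is $S^{\tilde\lambda}F^\vee$.

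Next, $\tilde c^{\,\mu}_{j\lambda}=1$ exactly when $\mu$ is obtained by raising all $q$ negative entries of $\lambda$ and $b$ of the others. This means that $\mu=(\mu',0^q)$ with $(\nu,0^b)\to_b\mu'$. As $\nu^t=(i^{n-1},a)$, the second rule gives
\[
\bigoplus_\mu\tilde c^{\,\mu}_{j\lambda}S^{\mu^t}E\cong S^{\nu^t}E\otimes\Sym^bE\cong(\det E)^i\otimes\Sym^{i-a}E^\vee\otimes\Sym^bE.\qedhere
\]
\end{proof}

Together with Theorem~\ref{thm_res}, this proves Theorem~B.

\begin{remark}
\label{rem_det}
The power of $\det E$ in \eqref{eq_schur} is present in the affine statement \cite[Proposition 3.7]{BT}, but is omitted from Theorem~B in the arXiv version of that paper. It has to be kept. For $n=m=1$ and $j=0$, the complex without it is $E\otimes F^\vee\to\cO_X$, which resolves $\cO_D$, whereas $\cW_0=E^\vee|_D$.
\end{remark}

\subsection{The special cases \texorpdfstring{$j=0,1,c$}{j=0,1,c}}
\label{sec_j1}

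If $j=0$ or $j=c$, then $\cA^{i-1,j-1}_\bullet=0$, and $\cB_\bullet$ is the classical resolution of $\Sym^c\cK$ or $\wedge^c\cC$. If $j=1$, then $\cB_u$ is the sum of $\Sym^{c-1-u}E^\vee\otimes P^{u,1}F$ (for $u<c$) and $\Sym^{c-u}E^\vee\otimes E\otimes\wedge^{u-1}F^\vee$ (for $u>0$). If moreover $c=2$, the definition of $\cB_\bullet$ reads
\[
0\to E\otimes F^\vee\to\frac{(E^\vee\otimes E)\oplus(F^\vee\otimes F)}{\cO_X\cdot\omega}\to E^\vee\otimes F\to\cK\otimes\cC\to0 .
\]
This is the resolution of the normal sheaf in codimension two recalled at the beginning of \cite[\S3]{KMR}.

\section{Consequences and applications}
\label{sec_appl}

From now on $X$ is Cohen--Macaulay and $D$ has pure codimension $c$. We first describe $\cW_j$ as a sheaf on $D$, and then specialise to projective space.

\subsection{Degeneracy loci}

\begin{proposition}
\label{prop_CM}
The sheaf $\cW_j$ is an $\cO_D$-module with support $D$, and $\depth(\cW_j)_x=\dim\cO_{D,x}$ for all $x\in D$.
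\end{proposition}

\begin{proof}
By Cramer's rule $\cJ$ annihilates $\cK$, hence also $\cW_j$ if $j<c$. For $j=c$, let $\alpha$ be a local section of $\wedge^cF$ and let $\Delta$ be the minor of $s$ on the rows $l_1,\dots,l_n$. We have $s(y_1)\cdots s(y_n)\,\alpha=0$ in $\wedge F$, because $n+c>m$. Apply $\partial/\partial\theta_{l_1},\dots,\partial/\partial\theta_{l_n}$ to this identity. The terms in which no derivative falls on $\alpha$ add up to $\pm\Delta\alpha$, and each other term keeps a factor $s(y_k)$. So $\Delta\alpha$ vanishes in $\wedge^c\cC=\cW_c$.

At $x\in D$ the fibres of $\cK$ and $\cC$ have dimensions at least $1$ and $c$, so $(\cW_j)_x\neq0$. Theorem~\ref{thm_res} and the Auslander--Buchsbaum formula give $\depth(\cW_j)_x\geq\dim\cO_{X,x}-c=\dim\cO_{D,x}$. The opposite inequality holds for every non-zero finite $\cO_{D,x}$-module.
\end{proof}

The description of the normal bundle is standard, and we include the argument.

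\begin{proposition}
\label{prop_normal}
The open subscheme $U\subset D$ where $s$ has rank $n-1$ contains the smooth locus of $D$. The sheaf $\cK|_U$ is a line bundle, and
\[
\cN_{D/X}|_U\cong(\cK\otimes\cC)|_U,\qquad\cW_j|_U\cong(\cK|_U)^{\otimes(c-2j)}\otimes\wedge^j\cN_{D/X}|_U .
\]
\end{proposition}

\begin{proof}
If $\rank s(x)\leq n-2$, then in suitable frames two columns of $s$ vanish at $x$, so $\cJ_x\subset\mathfrak m_x^2$. The embedding dimension of $\cO_{D,x}$ is then at least $\dim\cO_{X,x}>\dim\cO_{D,x}$, and $D$ is singular at $x$.

Near a point of $U$, choose frames with $s(y_k)=\theta_k$ for $k<n$ and $s(y_n)=\sum_{l=n}^mf_l\theta_l$. The $c$ functions $f_n,\dots,f_m$ generate $\cJ$. Hence they form a regular sequence and give a frame of $\cJ/\cJ^2$. On $U$, the sheaf $\cK$ has frame $x_n$ and $\cC|_U$ has frame $\theta_n,\dots,\theta_m$. Their duals are $\ker(s|_U)$ and $\ker(s^\vee|_U)$. Consider the map
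\[
\ker(s|_U)\otimes\ker(s^\vee|_U)\longrightarrow(\cJ/\cJ^2)|_U,\qquad v\otimes\varphi\longmapsto\tilde\varphi(s(\tilde v)),
\]
where $\tilde v,\tilde\varphi$ are local lifts to $E$ and $F^\vee$. It does not depend on the lifts, since $s(\tilde v)\in\cJ F$ and $s^\vee(\tilde\varphi)\in\cJ E^\vee$. It sends $y_n\otimes\eta_l$ to $f_l$ for $l\geq n$, so it is an isomorphism. Dualising gives the first formula, and the second follows because $\cK|_U$ is a line bundle.
\end{proof}

\subsection{Determinantal schemes}

\begin{proof}[Proof of Theorem A]
The first assertion is contained in Propositions~\ref{prop_CM} and~\ref{prop_normal}. Put $e:=\dim D=N-c$.

$i)$ The depth condition is given by Proposition~\ref{prop_CM}. Each $\cB_u$ is a direct summand of $\cA^{i,j}_u$, which is a sum of line bundles. Hence $H^{p+u}(\PP^N,\cB_u(t))=0$ for all $t$, whenever $0<p<e$ and $0\leq u\leq c$. Splitting the resolution into short exact sequences, we get $H^p(\cW_j(t))=0$ for $0<p<e$.

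$ii)$ By \eqref{eq_terms}, $\cB_u$ is a sum of copies of $\cO(i-u)$. So $\cB_\bullet(-i)$ is a linear resolution of length $c$ of $\cG:=\cW_j(-i)$, and $\cG$ is Ulrich. If $e>0$, choose a finite linear projection $\pi\colon D\to\PP^e$. The functor $\pi_*$ is exact and preserves Hilbert polynomials, and $\pi_*\cG$ is trivial by Theorem~\ref{thm_ESW}. A subsheaf violating the $\mu$-semistability of $\cG$ would thus give one violating the $\mu$-semistability of a trivial bundle on $\PP^e$, which is impossible.
\end{proof}

\begin{thebibliography}{KMR16}

\bibitem[BT25]{BT}
V.~Benedetti and F.~Tanturri, \emph{On a conjecture on aCM and Ulrich sheaves on degeneracy loci}, Math. Nachr. (2025), doi:10.1002/mana.202400324. Statements are numbered as in arXiv:2403.04339.

\bibitem[ESW03]{ESW}
D.~Eisenbud and F.-O.~Schreyer, with an appendix by J.~Weyman, \emph{Resultants and Chow forms via exterior syzygies}, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

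\bibitem[FH91]{FH}
W.~Fulton and J.~Harris, \emph{Representation theory. A first course}, Graduate Texts in Mathematics 129, Springer, 1991.

\bibitem[GN72]{GN}
T.~H.~Gulliksen and O.~G.~Neg\aa rd, \emph{Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris S\'er. A \textbf{274} (1972), 16--18.

\bibitem[Huy05]{Huy}
D.~Huybrechts, \emph{Complex geometry. An introduction}, Universitext, Springer, 2005.

\bibitem[JPW81]{JPW}
T.~J\'ozefiak, P.~Pragacz and J.~Weyman, \emph{Resolutions of determinantal varieties and tensor complexes associated with symmetric and antisymmetric matrices}, Ast\'erisque \textbf{87--88} (1981), 109--189.

\bibitem[KMR16]{KMR}
J.~O.~Kleppe and R.~M.~Mir\'o-Roig, \emph{On the normal sheaf of determinantal varieties}, J. Reine Angew. Math. \textbf{719} (2016), 173--209. Corrected version: arXiv:1403.7383.

\bibitem[Leb77]{Le}
K.~Lebelt, \emph{Freie Aufl\"osungen \"au\ss erer Potenzen}, Manuscripta Math. \textbf{21} (1977), 341--355.

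\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.

\bibitem[PW85]{PW}
P.~Pragacz and J.~Weyman, \emph{Complexes associated with trace and evaluation. Another approach to Lascoux's resolution}, Adv. Math. \textbf{57} (1985), 163--207.

\bibitem[Sam14]{Sam}
S.~V~Sam, \emph{Derived supersymmetries of determinantal varieties}, J. Commut. Algebra \textbf{6} (2014), 261--286; arXiv:1207.3309.

\bibitem[Wey79]{We}
J.~Weyman, \emph{Resolutions of the exterior and symmetric powers of a module}, J. Algebra \textbf{58} (1979), 333--341.

\end{thebibliography}

\end{document}
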